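\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\UU}{\mathcal{U}^{(2)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Linear extensions and the Martin boundary of the zigzag graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60C05, 60J45; secondary 06A07}
\keywords{Martin boundary, descent set, linear extension, promotion}

\begin{abstract}
We consider the graded graph $\Z$ of binary words ordered by deletion of letters.
Gnedin and Olshanski parametrized its minimal boundary by oriented paintboxes, and
Tarrago proved their conjecture that the same space describes the whole Martin
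boundary. We give a short and elementary proof of Tarrago's theorem. It rests on a
coupling, valid in every finite poset, which places the first elements of a uniform
linear extension below independent uniform elements. The proof also gives a rate:
the first $k$ steps of a uniform path to any vertex of rank $n$ are within total
variation distance $\frac5n\binom k2$ of a paintbox sample.
\end{abstract}

\maketitle

\section*{Introduction}

Words in the two letters $+$ and $-$ form a graded graph $\Z$, in which two words are
adjacent when one is obtained from the other by deleting a letter. Viennot
\cite{Viennot} showed that the paths from the root to a word $w$ encode the
permutations whose pattern of ascents and descents is $w$. Keeping the first $k$ steps
of a path then amounts to keeping the letters $1,\ldots,k$ of the permutation. To find
the Martin boundary of $\Z$, one must therefore find the relative order of
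$1,\ldots,k$ in a large uniform permutation with prescribed descents.

Gnedin and Olshanski \cite{GO} identified the minimal boundary of $\Z$ with a space of
pairs of open sets, called oriented paintboxes. They attached a paintbox to each word
and conjectured that these paintboxes govern convergence to the Martin boundary, so
that the two boundaries are equal \cite[Conjecture 45]{GO}. This is the main theorem
of Tarrago's paper \cite{Tarrago}, which contains the only proof known to us. Tarrago
shows that the positions of $1,\ldots,k$, once averaged over monotone stretches of the
permutation, are asymptotically independent and uniform. For this he writes the law of
the position of $1$ in the integral model of Ehrenborg, Levin and Readdy \cite{ELR},
controls the integrals by the asymptotic independence estimates of a companion paper
\cite{Sawtooth}, and then proceeds by induction on $k$.

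We keep Tarrago's idea of comparing the positions of $1,\ldots,k$ with independent
uniform points, but we make the comparison by a bijection, and none of these estimates
is needed. The proof has two ingredients:
\begin{itemize}
\item in any poset of size $n$, the first $k$ elements of a uniform linear extension
can be placed below $k$ independent uniform elements, outside an event of probability
at most $\frac1n\binom k2$;
\item in the poset of a word, these $k$ inequalities force the letters $1,\ldots,k$ to
follow the paintbox rule, unless two of the uniform elements form one of at most
$4(n-1)$ exceptional pairs.
\end{itemize}

The bijections that we use are classical. They are products of the involutions through
which Haiman \cite{Haiman} and Malvenuto and Reutenauer \cite{MR} expressed
Sch\"utzenberger's promotion (see the survey \cite{Stanley}). Partial promotions were
used for enumeration by Edelman, Hibi and Stanley \cite{EHS}, and Ayyer, Klee and
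Schilling \cite{AKS} applied them at random to obtain a Markov chain with uniform
stationary law. Our final bound has the form of the finite de Finetti theorem of
Diaconis and Freedman \cite{DF}. Zhang \cite{Zhang} recently derived the Martin
boundary of Hoffman's graph of rooted trees from a bound of the same form. His
coupling is based on the hook formula for trees, whereas ours needs no counting
formula.

Section~\ref{sec:background} recalls the definitions, and Section~\ref{sec:results}
states the results. The two ingredients are proved in Sections~\ref{sec:coupling}
and~\ref{sec:runs} and combined in Section~\ref{sec:martin}. No result of
\cite{Sawtooth} or \cite{Tarrago} is used.

\section{Random paths on $\Z$ and oriented paintboxes}\label{sec:background}

This section collects standard material, mostly in the notation of \cite{Tarrago}. We
write $\ii{a,b}$ for the set $\{a,a+1,\ldots,b\}$.

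\subsection{The graph and its two boundaries}

For $n\geq1$, the level $\Z_n$ of vertices of rank $n$ consists of the words
$w=w_1\cdots w_{n-1}$ in $\{+,-\}$. There is one edge from $v\in\Z_n$ to
$w\in\Z_{n+1}$ when $v$ is obtained by deleting a letter of $w$, and a root $*$ of rank
$0$ is joined to the empty word. Paths start at the root and go up one level at each
step. For a finite path $\tau$, let $\Gamma_\tau$ be the set of finite or infinite
paths which begin with $\tau$. Probability measures on paths are given the metrizable
topology of convergence on each $\Gamma_\tau$.

Let $\PP_w$ be the uniform measure on the paths ending at $w$. If $\tau$ ends at $v$,
then $\PP_w(\Gamma_\tau)$ is the Martin kernel $K_v(w)$. The \emph{Martin boundary}
$\partial_M\Z$ is the set of limits of sequences $(\PP_{w^{(m)}})_{m\ge1}$ in which the
rank of $w^{(m)}$ tends to infinity.

A probability measure on infinite paths is a \emph{Gibbs measure} if the mass of
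$\Gamma_\tau$ depends only on the endpoint of $\tau$. The extreme Gibbs measures form
the \emph{minimal boundary} $\partial_{\min}\Z$. The general theory of boundaries
\cite{Doob,KOO} gives the inclusion
\begin{equation}\label{eq:doob}
\partial_{\min}\Z\subset\partial_M\Z .
\end{equation}

\subsection{Paths as permutations}

A permutation $\sigma\in S_n$ is written as the word $\sigma(1)\cdots\sigma(n)$, and
$\sigma_{\downarrow k}\in S_k$ is what remains after erasing the letters larger than
$k$. The \emph{descent word} $w(\sigma)\in\Z_n$ has $a$-th letter $+$ if
$\sigma(a)<\sigma(a+1)$, and $-$ otherwise. By \cite{Viennot} (see also
\cite[Section 2]{GO}), the map
\[
\sigma\longmapsto\big(*,w(\sigma_{\downarrow1}),\ldots,w(\sigma_{\downarrow n})\big)
\]
is a bijection from $S_n$ onto the set of paths with $n$ steps. For $w\in\Z_n$, let
$D_w$ be the set of permutations with descent word $w$, and let $\sigma_w$ be uniform
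on $D_w$. If $k\le n$ and $\tau$ is the path corresponding to $\pi\in S_k$, then
\begin{equation}\label{eq:finite}
\PP_w(\Gamma_\tau)=\PP\big((\sigma_w)_{\downarrow k}=\pi\big).
\end{equation}

\subsection{Oriented paintboxes}

An \emph{oriented paintbox} is a pair $U=(U_\uparrow,U_\downarrow)$ of disjoint open
subsets of $]0,1[$. Its \emph{components} are the connected components of $U_\uparrow$
and of $U_\downarrow$. The set $\UU$ of oriented paintboxes carries the topology of
Hausdorff convergence of the two complements $U_\uparrow^c,U_\downarrow^c$ in $[0,1]$.
It is compact and metrizable, because the conditions that two closed sets contain
$\{0,1\}$ and cover $[0,1]$ pass to Hausdorff limits.

\begin{defn}[\cite{GO}]\label{def:paintbox}
Let $U\in\UU$ and let $x_1,\ldots,x_k\in\,]0,1[$ be distinct. The permutation
$\sigma_U(x_1,\ldots,x_k)\in S_k$ orders two letters $i<j$ as follows:
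\begin{itemize}
\item if $x_i$ and $x_j$ lie in a common component, then $i$ precedes $j$ exactly when
it is a component of $U_\uparrow$;
\item otherwise, $i$ precedes $j$ exactly when $x_i<x_j$.
\end{itemize}
We set $\sigma_U(k)=\sigma_U(X_1,\ldots,X_k)$, where $X_1,X_2,\ldots$ are independent
and uniform on $]0,1[$.
\end{defn}

Since $\sigma_U(k+1)_{\downarrow k}=\sigma_U(k)$, these permutations define a random
infinite path. Its law $\Phi(U)$ satisfies, with $\tau$ and $\pi$ as in
\eqref{eq:finite},
\begin{equation}\label{eq:infinite}
\Phi(U)(\Gamma_\tau)=\PP\big(\sigma_U(k)=\pi\big).
\end{equation}
As in \cite{Tarrago}, the starting point is the known description of the minimal
boundary.

\begin{thm}[{\cite[Theorem 44]{GO}}]\label{thm:GO}
The map $\Phi$ is a homeomorphism from $\UU$ onto $\partial_{\min}\Z$.
\end{thm}

Only the continuity of $\Phi$ enters the proof of the convergence \eqref{eq:main}
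below. For completeness, it is proved in the Appendix.

\section{Statement of the results}\label{sec:results}

In this section we attach a paintbox to each word, and we state Tarrago's theorem
together with its quantitative form.

\subsection{Geometric realization}

Let $w\in\Z_n$ with $n\ge2$. The elements of $\ii{1,n}$ are called \emph{cells}. A
\emph{run} of $w$ is an interval of cells $R=\ii{a,b}$, with $a<b$, such that
$w_a\cdots w_{b-1}$ is a maximal block of equal letters. It is \emph{ascending} if
these letters are $+$, and \emph{descending} otherwise. The cells $a$ and $b$ are its
\emph{endpoints}, and its other cells are \emph{inner}. Set
\[
I_R=\left]\frac{a-1}{n-1},\frac{b-1}{n-1}\right[,
\qquad
g(w)=\Bigg(\bigcup_{R\text{ ascending}}I_R,\ \bigcup_{R\text{ descending}}I_R\Bigg)\in\UU .
\]
The components of $g(w)$ are the intervals $I_R$. The two vertices of rank $0$ and $1$
are sent by $g$ to $(\emptyset,\emptyset)$.

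\begin{thm}[Tarrago \cite{Tarrago}]\label{thm:main}
The triple $(\UU,\Phi,g)$ is a geometric realization of $\Z$. That is, $\Phi$ is a
homeomorphism from the compact space $\UU$ onto $\partial_{\min}\Z$, the map $g$ is
injective on each level, and for every $U\in\UU$ and every sequence of vertices
$w^{(m)}$ whose ranks tend to infinity,
\begin{equation}\label{eq:main}
g(w^{(m)})\longrightarrow U\quad\Longrightarrow\quad
\PP_{w^{(m)}}\longrightarrow\Phi(U).
\end{equation}
The converse implication also holds, and $\partial_M\Z=\partial_{\min}\Z$.
\end{thm}

\subsection{Uniform approximation by a paintbox}

We deduce Theorem~\ref{thm:main} from the following bound, where $d_{\mathrm{TV}}$ is
the total variation distance between the laws of two random variables.

\begin{thm}\label{thm:rate}
For all $n\geq2$, $w\in\Z_n$ and $1\le k\le n$,
\[
d_{\mathrm{TV}}\big((\sigma_w)_{\downarrow k},\,\sigma_{g(w)}(k)\big)\le\frac5n\binom k2 .
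\]
\end{thm}

\section{First elements of a random linear extension}\label{sec:coupling}

In this section $(P,\preceq)$ is an arbitrary poset with $n$ elements. A \emph{linear
extension} of $P$ is a list $p=(p_1,\ldots,p_n)$ of all its elements such that
$p_i\prec p_j$ implies $i<j$. The set of linear extensions is denoted by
$\mathcal L(P)$.

\begin{prop}\label{prop:coupling}
Let $1\le k\le n$. On a common probability space, one can construct a uniform element
$q$ of $\mathcal L(P)$ and a uniform element $(c_1,\ldots,c_k)$ of $P^k$ such that
\[
\PP\big(q_i\preceq c_i\text{ for all }1\le i\le k\big)\geq1-\frac1n\binom k2 .
\]
\end{prop}

\begin{proof}
For $1\le j<n$, let $t_j$ be the involution of $\mathcal L(P)$ which exchanges $p_j$
and $p_{j+1}$ if they are incomparable, and does nothing if $p_j\prec p_{j+1}$. In both
cases $(t_jp)_j\preceq p_{j+1}$. Set
$T_{i,j}=t_i\circ t_{i+1}\circ\cdots\circ t_{j-1}$ if $j>i$, and let $T_{i,j}$ be the
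identity if $j\le i$. Then $T_{i,j}$ is a bijection of $\mathcal L(P)$ which leaves the
first $i-1$ entries unchanged, and for $j\geq i$,
\begin{equation}\label{eq:slide}
(T_{i,j}p)_i\preceq(T_{i+1,j}p)_{i+1}\preceq\cdots\preceq(T_{j,j}p)_j=p_j .
\end{equation}

Let $p^0$ be uniform on $\mathcal L(P)$ and let $J_1,\ldots,J_k$ be uniform on
$\ii{1,n}$, all these variables being independent. For $i=1,\ldots,k$, define
\[
c_i=(p^{i-1})_{J_i},\qquad p^i=T_{i,J_i}\,p^{i-1},
\]
and put $q=p^k$.

Given $J_1,\ldots,J_k$, the extension $q$ is the image of $p^0$ under a fixed
bijection, so $q$ is uniform. Given $p^0,J_1,\ldots,J_{i-1}$, which determine $p^{i-1}$
and $c_1,\ldots,c_{i-1}$, the element $c_i$ is a uniformly chosen entry of a list of
all the elements of $P$. Hence $c_1,\ldots,c_k$ are independent and uniform on $P$.

Finally, the steps after the $i$-th one do not change the $i$-th entry, so
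$q_i=(p^i)_i$. By \eqref{eq:slide}, $q_i\preceq c_i$ whenever $J_i\geq i$. The result
follows from $\sum_{i=1}^k\PP(J_i<i)=\frac1n\binom k2$.
\end{proof}

The maps $T_{1,j}$ are the mirror images of the extended promotion operators of
\cite{AKS}. For $k=1$, the proposition gives
$\PP(q_1=a)\le\frac1n\#\{b\in P: a\preceq b\}$. Iterating this bound yields the hook
inequality of Bj\"orner and Wachs \cite[Theorem 6.3]{BW}, whose original proof also
slides labels along chains.

\section{Combinatorics of runs}\label{sec:runs}

This section is deterministic. We fix $w\in\Z_n$ with $n\geq2$, and we show how the
inequalities $q_i\preceq c_i$ lead to the rule of Definition~\ref{def:paintbox}.

\subsection{The poset of a word}

Let $P_w$ be the poset on the cells generated by the relations $a\prec a+1$ if $w_a=+$
and $a\succ a+1$ if $w_a=-$. For instance, the word ${+}{+}{-}{+}$ has runs $\ii{1,3}$,
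$\ii{3,4}$, $\ii{4,5}$ and gives $1\prec2\prec3\succ4\prec5$. The map
\begin{equation}\label{eq:extension}
\sigma\longmapsto\big(\sigma^{-1}(1),\ldots,\sigma^{-1}(n)\big)
\end{equation}
is a bijection from $D_w$ onto $\mathcal L(P_w)$.

The symbol $<$ and the word ``between'' refer to the usual order of the integers, and
``between'' includes both ends. We have $a\preceq b$ exactly when each unit step on the
way from $a$ to $b$ goes up in $P_w$. This gives the following two facts.
\begin{enumerate}
\item[(A)] Two cells are comparable if and only if they lie in a common run. An inner
cell of a run $R$ lies in no other run, so it is comparable only to cells of $R$.
\item[(B)] If $a\preceq b$ and the cell $c$ lies between $a$ and $b$, then
$a\preceq c\preceq b$.
\end{enumerate}

A point $x\in\,]0,1[$ determines the cell $\lceil nx\rceil$. Every cell $a$ satisfies
$\frac{a-1}{n}\le\frac{a-1}{n-1}\le\frac an$, and the first inequality is strict when
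$a\geq2$. For a run $R=\ii{a,b}$ we thus have
$\left]\frac an,\frac{b-1}n\right]\subset I_R\subset\left]\frac{a-1}n,\frac bn\right]$,
which means that
\begin{equation}\label{eq:cells}
\lceil nx\rceil\text{ is an inner cell of }R
\quad\Longrightarrow\quad x\in I_R
\quad\Longrightarrow\quad\lceil nx\rceil\in R .
\end{equation}

\subsection{Relative order of the smallest letters}

Call an ordered pair of cells, possibly equal, \emph{exceptional} if some run contains
both cells and has at least one of them as an endpoint. A run with $\ell+1$ cells
accounts for $(\ell+1)^2-(\ell-1)^2=4\ell$ such pairs, and the numbers $\ell$ add up to
$n-1$ over all runs. Therefore
\begin{equation}\label{eq:count}
\#\{\text{exceptional pairs}\}\le4(n-1).
\end{equation}

\begin{lem}\label{lem:order}
Let $\sigma\in D_w$ and $1\le k\le n$, and let $x_1,\ldots,x_k\in\,]0,1[$ be distinct.
Set $q_i=\sigma^{-1}(i)$ and $c_i=\lceil nx_i\rceil$. Suppose that $q_i\preceq c_i$ for
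all $i\le k$, and that no pair $(c_i,c_j)$ with $i<j$ is exceptional. Then
\[
\sigma_{\downarrow k}=\sigma_{g(w)}(x_1,\ldots,x_k).
\]
\end{lem}

\begin{proof}
Fix $i<j\le k$. The letter $i$ precedes $j$ in $\sigma_{\downarrow k}$ exactly when
$q_i<q_j$, and we check that the paintbox gives the same order. Note that
$q_j\not\preceq q_i$, because $q$ is a linear extension.

Suppose first that $c_i$ and $c_j$ lie in a common run $R$. The pair is not
exceptional, so both are inner cells of $R$. By \eqref{eq:cells}, $x_i$ and $x_j$ lie
in $I_R$, and the paintbox puts $i$ before $j$ exactly when $R$ is ascending. By (A),
$q_i$ and $q_j$ lie in $R$. They are thus comparable, which forces $q_i\prec q_j$.
Hence $q_i<q_j$ exactly when $R$ is ascending.

Suppose now that no run contains both $c_i$ and $c_j$. These cells are then
incomparable, and in particular distinct. By \eqref{eq:cells}, $x_i$ and $x_j$ are not
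in a common component, so the paintbox puts $i$ before $j$ exactly when $x_i<x_j$, that
is, when $c_i<c_j$. We apply (B) twice. The cell $c_j$ is not between $q_i$ and $c_i$,
since $c_j\not\preceq c_i$. The cell $q_i$ is not between $q_j$ and $c_j$, since
$q_j\not\preceq q_i$. These two statements give in turn the equivalences
\[
c_i<c_j\iff q_i<c_j\iff q_i<q_j. \qedhere
\]
\end{proof}

\section{Identification of the Martin boundary}\label{sec:martin}

We now combine Proposition~\ref{prop:coupling} with Lemma~\ref{lem:order} and pass to
the limit.

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}
Take $q$ and $c_1,\ldots,c_k$ from Proposition~\ref{prop:coupling} applied to $P_w$. By
\eqref{eq:extension}, the permutation $\sigma$ defined by $\sigma^{-1}(i)=q_i$ is
uniform on $D_w$. Let $\theta_1,\ldots,\theta_k$ be uniform on $]0,1[$, independent of
each other and of the previous variables, and set $X_i=(c_i-\theta_i)/n$. Then
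$X_1,\ldots,X_k$ are independent and uniform on $]0,1[$, and $\lceil nX_i\rceil=c_i$.

By \eqref{eq:count}, each pair $(c_i,c_j)$ with $i<j$ is exceptional with probability
at most $4(n-1)/n^2\le4/n$. Lemma~\ref{lem:order} and a union bound give
\[
\PP\big(\sigma_{\downarrow k}\neq\sigma_{g(w)}(X_1,\ldots,X_k)\big)
\le\frac1n\binom k2+\frac4n\binom k2 .
\]
The two permutations have the laws of $(\sigma_w)_{\downarrow k}$ and
$\sigma_{g(w)}(k)$, so this bounds the total variation distance.
\end{proof}

The order $1/n$ cannot be improved. Let $n=2a+1\ge5$, and let $w$ consist of $a$ letters
$+$ followed by $a$ letters $-$. Then $(\sigma_w)_{\downarrow3}=123$ exactly when $1$
and $2$ both precede $n$, which has probability
$\frac{a(a-1)}{2a(2a-1)}=\frac14-\frac1{4(n-2)}$. On the other hand,
$\sigma_{g(w)}(3)=123$ has probability $\PP(X_1<\frac12,\,X_2<\frac12)=\frac14$.

\subsection{Proof of Theorem~\ref{thm:main}}

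\begin{proof}
The assertion on $\Phi$ is Theorem~\ref{thm:GO}. The map $g$ is injective on $\Z_n$,
because $w_a=+$ exactly when $(a-\frac12)/(n-1)$ belongs to the first set of $g(w)$.

Let $w^{(m)}$ have rank $n_m\to\infty$, and let $\tau$ be a path with $k\geq1$ steps.
By \eqref{eq:finite}, \eqref{eq:infinite} and Theorem~\ref{thm:rate}, for $m$ large,
\[
\Big|\PP_{w^{(m)}}(\Gamma_\tau)-\Phi\big(g(w^{(m)})\big)(\Gamma_\tau)\Big|
\le\frac5{n_m}\binom k2 .
\]
If $g(w^{(m)})\to U$, the continuity of $\Phi$ therefore gives
$\PP_{w^{(m)}}(\Gamma_\tau)\to\Phi(U)(\Gamma_\tau)$. This proves \eqref{eq:main}.

Suppose conversely that $\PP_{w^{(m)}}$ converges to some $\omega\in\partial_M\Z$. By
compactness, the sequence $g(w^{(m)})$ has a limit point $U$, and \eqref{eq:main} along
a subsequence shows that $\omega=\Phi(U)$ for every such $U$. Since $\Phi$ is
injective, the limit point is unique and $g(w^{(m)})\to\Phi^{-1}(\omega)$, which is the
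converse of \eqref{eq:main}. We have also shown that
$\partial_M\Z\subset\Phi(\UU)=\partial_{\min}\Z$, and \eqref{eq:doob} gives the
equality of the two boundaries.
\end{proof}

The inclusion $\partial_M\Z\subset\Phi(\UU)$ was obtained from Theorem~\ref{thm:rate},
the compactness of $\UU$ and the continuity of $\Phi$ alone. With \eqref{eq:doob}, it
proves again that every extreme Gibbs measure comes from a paintbox. This is the part
of Theorem~\ref{thm:GO} which Gnedin and Olshanski deduce from the classification of
spreadable orders by Jacka and Warren \cite{JW}.

\section*{Appendix: Continuity of $\Phi$}

Let $V$ and $V_m$, $m\geq1$, be open subsets of $]0,1[$ such that $V_m^c\to V^c$ for
the Hausdorff distance. Let $x<y$ be points of $]0,1[$, neither of which is an endpoint
of a component of $V$. They lie in a common component of $V$ exactly when
$[x,y]\subset V$. If this holds, then $[x,y]$ is at positive distance from $V^c$, so
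$[x,y]\subset V_m$ for $m$ large. If it fails, then $V^c$ meets the open interval
$]x,y[$, for otherwise $x$ or $y$ would be an endpoint of a component. In that case
$V_m^c$ also meets $]x,y[$ for $m$ large.

Now let $U^{(m)}\to U$ in $\UU$. The components of $U$ have countably many endpoints,
so almost surely $X_1,\ldots,X_k$ are distinct and avoid them. Applying the previous
paragraph to $U_\uparrow$, to $U_\downarrow$ and to each pair $X_i,X_j$, we find that
almost surely
\[
\sigma_{U^{(m)}}(X_1,\ldots,X_k)=\sigma_U(X_1,\ldots,X_k)\quad\text{for $m$ large.}
\]
By \eqref{eq:infinite} and dominated convergence, $\Phi(U^{(m)})\to\Phi(U)$. \qed

\end{document}
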